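\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\TT{\bar{\mathbf{T}}}
\def\bn{\bar{\nabla}}
\def\bD{\mathbf{D}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\Sp{\mathcal{S}_p}
\def\m{\mathfrak{m}}
\def\div{\operatorname{div}}
\def\Hol{\operatorname{Hol}}
\def\Diff{\operatorname{Diff}}
\def\id{\mathrm{id}}
\def\SOK{\mathrm{SO}_{\mathcal K}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Holonomy and the support of\\ stochastic parallel translations\\ in the Wasserstein space}
\author{Claude}
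\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closure of the holonomy group of the Levi-Civita connection on the Wasserstein space $\P_{2,\infty}(M)$ of smooth positive densities, over any closed connected Riemannian manifold $M$. In operator norm, it is an extension of the group of measure preserving diffeomorphisms isotopic to the identity by the group of all rotations of the tangent space that are compact perturbations of the identity. In the strong topology, it is the full orthogonal group. In every dimension, the equation of stochastic parallel translations reduces to a SDE in a Schatten class. For a non-degenerate noise, the stochastic flow and the solution of this SDE jointly have full support.
\end{abstract}

\section{Introduction}\label{sect1}

The theorems of Y. Brenier \cite{Brenier} and R. McCann \cite{McCann} describe optimal transport maps for the quadratic cost by means of gradients. F. Otto \cite{Otto} then viewed the Wasserstein space as an infinite dimensional Riemannian manifold whose tangent vectors are gradient fields. On the space $\P_{2,\infty}(M)$ of smooth positive probability densities over a closed manifold $M$, J. Lott \cite{Lott} computed the Levi-Civita connection and the curvature, and wrote down the equation of parallel translations. L. Ambrosio and N. Gigli \cite{AG} solved this equation in $L^2$ along curves with Lipschitz velocity. See \cite{Gigli, DingFang} for the Riemannian case.

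\vskip 2mm
In stochastic analysis, parallel translation is the main ingredient of the Eells-Elworthy-Malliavin construction of Brownian motion \cite{Elworthy, Malliavin}. H. Ding, S. Fang and X.-D. Li \cite{DFL} introduced stochastic parallel translations on the Wasserstein space. They constructed them over the circle, where they found that the defining SPDE becomes a SDE on a Hilbert space. A. Martin \cite{Martin} proved existence, uniqueness and preservation of smoothness over any closed manifold.

\vskip 2mm
Once parallel translations exist, one wants to know which isometries of tangent spaces they are. This is the holonomy problem. Its answer decides whether the space has parallel subbundles or complex structures, which covariances can be rolled along it, and where the lift of a diffusion to the frame bundle can go. The holonomy is not trivial even over the circle, since the curvature does not vanish there \cite{GRS}. M. Abdelgalil and T. Georgiou \cite{AbG1, AbG2, AbG3} studied the holonomy of another connection, that of Otto's principal bundle of diffeomorphisms, which records how the particles are rearranged along a loop of measures. They proved in \cite{AbG3} that every measure preserving diffeomorphism isotopic to the identity occurs. T. Diez, A. Futaki and T. Ratiu \cite{DFR} observed that the group of measure preserving diffeomorphisms is too small to serve as the holonomy group of the Wasserstein metric, and that pseudo-differential operators have to be added. To our knowledge, the Riemannian holonomy has not been determined for any closed $M$.

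\vskip 2mm
In this paper we compute its closure for every $M$. Let $\Hol_\mu$ be the group of parallel translations along loops at $\mu\in\P_{2,\infty}(M)$, acting on the tangent space $\TT_\mu$. Let $\Diff_0(M,\mu)$ be the group of diffeomorphisms which are isotopic to the identity and preserve $\mu$. Let $\SOK(\TT_\mu)$ be the identity component of the group of orthogonal operators $K$ such that $K-I$ is compact. Our main result, Theorem \ref{main}, gives the exact sequence
\begin{equation*}
1\longrightarrow \SOK(\TT_\mu)\longrightarrow \overline{\Hol_\mu}^{\,\|\cdot\|}\longrightarrow \Diff_0(M,\mu)\longrightarrow 1.
\end{equation*}
So, modulo compact operators, a parallel translation is exactly a rearrangement of the particles, and the compact part is subject to no constraint which survives in the closure. In particular, $\Hol_\mu$ is strongly dense in the whole orthogonal group of $\TT_\mu$, whatever the geometry of $M$. The Wasserstein space is therefore irreducible, and it carries no nonzero parallel covariance of trace class (Corollary \ref{cor-irr}). On the stochastic side, the compact part solves a SDE in a Schatten class (Theorem \ref{th-sde}). For a non-degenerate noise, the flow and the compact part jointly have full support (Theorem \ref{th-support}).

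\vskip 2mm
The heart of the proof is in Section \ref{sect4}. In the spirit of the Ambrose-Singer theorem \cite{AS}, we study subspaces of bivectors which are invariant under holonomy. Two high frequency limits show that they are also invariant under certain local {\it symmetric} operators. The second limit is the mechanism of eddy diffusivity, see for example \cite{Galeati}. The commutator of two such operators with disjoint supports is carried by the Green kernel. After dividing by this kernel, we obtain operators of rank two, and these generate everything. The passage to Lagrangian coordinates in Section \ref{sect3} goes back to \cite{EM} and is used in \cite{DFL, Martin}. The surjectivity in the above sequence rests on the theorem of \cite{AbG3}, of which we give a proof in the Appendix.

\section{Framework}\label{sect2}

Throughout, $M$ is a connected compact Riemannian manifold without boundary, of dimension $d\geq1$, with normalized measure $dx$ and curvature tensor $R^M$. We denote by $\Diff_0(M)$ the identity component of its group of smooth diffeomorphisms, and we endow
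\begin{equation*}
\G=\{\nabla f;\ f\in C^\infty(M)\}
\end{equation*}
with the $C^\infty$ topology. For $u\in\G$, $\nabla u$ is a field of symmetric endomorphisms. Hence
\begin{equation}\label{sym}
\nabla_uv+\nabla_vu=\nabla\<u,v\>,\qquad u,v\in\G.
\end{equation}

Let $\mu=\rho\,dx\in\P_{2,\infty}(M)$, and let $\<\cdot,\cdot\>_\mu$ be the inner product of vector fields in $L^2(\mu)$. The tangent space $\TT_\mu$ is the closure of $\G$ in $L^2(\mu)$. Put $\div_\mu Z=\rho^{-1}\div(\rho Z)$ and $\Delta_\mu=\div_\mu\nabla$. The orthogonal projection onto $\TT_\mu$ is
\begin{equation*}
\Pi_\mu=\nabla\Delta_\mu^{-1}\div_\mu .
\end{equation*}
When $\mu$ is fixed, we write $\Pi$ for $\Pi_\mu$, and $\Pi^\perp=I-\Pi$. This is a classical pseudo-differential operator of order $0$, with principal symbol $|\eta|^{-2}\eta\otimes\eta$. We refer to \cite{Shubin} for such operators. If $d=1$, then
\begin{equation}\label{circle}
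\Pi^\perp Z=\<\mathbf n,Z\>_\mu\,\mathbf n,
\end{equation}
where $\mathbf n$ is the multiple of $\rho^{-1}\partial_x$ having norm one in $L^2(\mu)$.

\begin{remark}\label{nonlocal}\rm
The kernel $\mathsf k(x,y)$ of a classical pseudo-differential operator $P$ is smooth for $x\ne y$. If $\mathsf k(x,\cdot)$ vanishes outside $x$, then the principal symbol of $P$ at $x$ is a polynomial. Indeed, $\beta\mapsto P\beta(x)$ is then a finite combination of derivatives at $x$. Testing it on $e^{in\eta\cdot(y-x)}\beta(y)$ in a chart gives a polynomial in $n\eta$, whose leading behaviour as $n\to\infty$ is given by the principal symbol.
\end{remark}

By a {\it regular curve} we mean a continuous curve $c_t=\rho_t\,dx$, $t\in[0,1]$, in $\P_{2,\infty}(M)$ such that $\rho$ is smooth on $[t_j,t_{j+1}]\times M$ for some finite subdivision $(t_j)$. Its velocity is the unique $v_t\in\G$ with $\div_{c_t}v_t=-\partial_t\log\rho_t$. If $X_t$ is the flow of $v_t$, then $c_t=(X_t)_\#c_0$. We call $X^c=X_1$ the {\it flow of $c$}. Conversely, any piecewise smooth family $v_t\in\G$ and any $c_0$ define a regular curve. For vector fields on $M$ depending on $t$, put $\bD_t=\partial_t+\nabla_{v_t}$. Then
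\begin{equation}\label{metric}
\frac{d}{dt}\<u,z\>_{c_t}=\<\bD_tu,z\>_{c_t}+\<u,\bD_tz\>_{c_t}.
\end{equation}
The Levi-Civita derivative of a family $u_t\in\G$ is $\bn_tu=\Pi_{c_t}\bD_tu$. The equation of parallel translations \cite{Lott} is $\bn_tu=0$, that is,
\begin{equation}\label{par}
\partial_tu_t+\Pi_{c_t}\bigl(\nabla_{v_t}u_t\bigr)=0.
\end{equation}

We need two families of operators on $\G$, at a fixed $\mu$. For a smooth field $w$ with $\div_\mu w=0$, and for $v\in\G$, set
\begin{equation}\label{ops}
D_wu=\Pi(\nabla_wu),\qquad \N_vu=\Pi^\perp(\nabla_vu)=-\Pi^\perp\bigl((\nabla v)u\bigr).
\end{equation}
The last equality comes from \eqref{sym}. The operator $D_w$ is skew-symmetric on $\G$. The operator $\N_v$ extends to $\TT_\mu$, with norm at most $\|\nabla v\|_\infty$. The next formula is known \cite{Lott, Gigli}.

\begin{proposition}\label{curv}
Let $\mu_{s,t}$ be a smooth family in $\P_{2,\infty}(M)$, with velocities $v$ in $s$ and $v'$ in $t$. Then $\bn_s\bn_t-\bn_t\bn_s=\Omega(v,v')$, where
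\begin{equation}\label{Omega}
\Omega(v,v')=D_{\Pi^\perp[v,v']}+\Pi R^M(v,v')+\N_v^*\N_{v'}-\N_{v'}^*\N_v .
\end{equation}
\end{proposition}

\begin{proof}
We have $[\bD_s,\bD_t]=\nabla_w+R^M(v,v')$ with $w=\partial_sv'-\partial_tv+[v,v']$. The two mixed derivatives of $\int f\,d\mu_{s,t}$ agree, so $\<w,\nabla f\>_\mu=0$ for all $f$. Since $\partial_sv'-\partial_tv\in\G$, we get $w=\Pi^\perp[v,v']$. Let $u,z$ be families in $\G$. Then $\bD_tu=\bn_tu+\N_{v'}u$. Differentiating $\<\N_{v'}u,z\>_\mu=0$ with the help of \eqref{metric} gives
\begin{equation*}
\<\bn_s\bn_tu,z\>_\mu=\<\bD_s\bD_tu,z\>_\mu+\<\N_{v'}u,\N_vz\>_\mu .
\end{equation*}
It remains to exchange $s$ and $t$ and to subtract.
\end{proof}

Brackets of gradients span all vector fields \cite{AbG2}. We shall use a version of this fact in which the gradients tend uniformly to zero.

\begin{lemma}\label{bracket}
For $a,\theta\in C^\infty(M)$, let $v_n=n^{-3/2}\nabla(a\cos n\theta)$ and $v_n'=n^{-3/2}\nabla(a\sin n\theta)$. Then $[v_n,v_n']\to a^2|\nabla\theta|^2\nabla\theta$ in $C^\infty$. Every smooth vector field is a finite linear combination of such limits.
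\end{lemma}

\begin{proof}
We have $n^{3/2}(v_n+iv_n')=e^{in\theta}Y$ with $Y=\nabla a+ina\nabla\theta$. Hence
\begin{equation*}
2in^3[v_n,v_n']=[\bar Y,Y]+in\<\bar Y,\nabla\theta\>Y+in\<Y,\nabla\theta\>\bar Y .
\end{equation*}
This is a polynomial in $n$ with leading term $2in^3a^2|\nabla\theta|^2\nabla\theta$. A field supported in a chart can be written $\sum_jb_j|\nabla x^j|^2\nabla x^j$, and $4b_j=(b_j+1)^2-(b_j-1)^2$.
\end{proof}

\section{Regular curves and parallel translations on $\P_{2,\infty}(M)$}\label{sect3}

Fix $\mu\in\P_{2,\infty}(M)$. For a field $\sigma$ of symmetric endomorphisms, let $T(\sigma)$ be the operator $u\mapsto\Pi(\sigma u)$ on $\TT_\mu$. A diffeomorphism $X$ transports potentials by
\begin{equation*}
C_X:\TT_\mu\to\TT_{X_\#\mu},\qquad C_X\nabla f=\nabla(f\circ X^{-1}).
\end{equation*}
Thus $(C_Xu)\circ X=(dX^*)^{-1}u$. We set
\begin{equation}\label{polar}
\sigma_X=(dX^*dX)^{-1},\qquad S_X=C_X^*C_X=T(\sigma_X),\qquad U_X=C_XS_X^{-1/2}.
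\end{equation}
The operator $U_X$ is the orthogonal factor in the polar decomposition of $C_X$. It is an isometry of $\TT_\mu$ onto $\TT_{X_\#\mu}$.

\vskip 2mm
Fix $p>d$ with $p\geq2$, and let $\Sp$ be the Schatten class of $\TT_\mu$. For $\sigma$ positive definite, let $(S^{1/2})^{\displaystyle\cdot}$ denote the derivative of the square root of $S=T(\sigma)$ in the direction $\dot S=T(\dot\sigma)$. Define the skew-symmetric operator
\begin{equation*}
\Theta(\sigma,\dot\sigma)=\frac12\bigl[(S^{1/2})^{\displaystyle\cdot},\,S^{-1/2}\bigr].
\end{equation*}

\begin{lemma}\label{toeplitz}
There is an integer $m>d/2$ such that $(\sigma,\sigma')\mapsto[T(\sigma),T(\sigma')]$ is a bounded bilinear map from $H^m\times H^m$ to $\Sp$. Moreover, $\Theta$ is a smooth map from $\{\sigma\in H^m;\ \sigma>0\}\times H^m$ to $\Sp$, linear in $\dot\sigma$.
\end{lemma}

\begin{proof}
For smooth $\sigma$, the principal symbol of $\Pi\sigma\Pi$ is $|\eta|^{-4}\<\sigma\eta,\eta\>\,\eta\otimes\eta$. Two such symbols commute. So the commutator has order $-1$ and maps $L^2$ to $H^1$. It therefore belongs to $\Sp$, by Weyl's law. By the closed graph theorem, the bilinear map $C^\infty\times C^\infty\to\Sp$ is separately continuous. Hence it is jointly continuous, and so bounded for some Sobolev norm.

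Now put $J_\lambda=(\lambda-S)^{-1}$. Since $[\dot S,J_\lambda]=J_\lambda[\dot S,S]J_\lambda$, the holomorphic functional calculus gives
\begin{equation*}
\Theta(\sigma,\dot\sigma)=\frac{1}{2(2\pi i)^2}\oint\!\!\oint\lambda^{1/2}\lambda'^{-1/2}\,J_\lambda J_{\lambda'}[\dot S,S]J_{\lambda'}J_\lambda\,d\lambda\,d\lambda',
\end{equation*}
the contours surrounding the spectrum of $S$ in the right half plane. The second statement follows.
\end{proof}

The existence part of the next proposition is known \cite{AG, Gigli, Martin}. What we need is the factorization \eqref{factor}.

\begin{proposition}\label{structure}
Let $c$ be a regular curve starting from $\mu$. For each $u_0\in\G$, Equation \eqref{par} has a unique solution $u_t=\tau_tu_0$ in $\G$. It depends smoothly on any parameter on which $c$ depends smoothly. We have
\begin{equation}\label{factor}
\tau_t=U_{X_t}K_t,\qquad \dot K_t=\Theta(\sigma_{X_t},\dot\sigma_{X_t})K_t,\qquad K_0=I,
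\end{equation}
and $K_t\in\SOK(\TT_\mu)$.
\end{proposition}

\begin{proof}
Write $C_t,S_t$ for $C_{X_t},S_{X_t}$. Let $u_t=C_tz_t$ with $z_t\in\G$. Differentiating $f\circ X_t^{-1}$ gives $\partial_tu_t=C_t\dot z_t-\nabla\<v_t,u_t\>$. So by \eqref{sym},
\begin{equation*}
\bD_tu_t=C_t\dot z_t-(\nabla v_t)u_t .
\end{equation*}
Taking $z$ constant and using \eqref{metric}, we get $\dot S_t=-2C_t^*\Pi_{c_t}(\nabla v_t)C_t$. As $C_tS_t^{-1}C_t^*=I$, it follows that
\begin{equation}\label{lagr}
\bn_tu_t=C_t\Bigl(\dot z_t+\frac12S_t^{-1}\dot S_tz_t\Bigr).
\end{equation}
The equation $S_t\nabla f=\nabla h$ is the elliptic equation $\div_\mu(\sigma_{X_t}\nabla f)=\Delta_\mu h$. Hence $S_t$ is invertible on each space $\TT_\mu\cap H^k$, $k\geq0$. Therefore
\begin{equation}\label{Gamma}
\dot\Gamma_t=-\frac12S_t^{-1}\dot S_t\Gamma_t,\qquad\Gamma_0=I,
\end{equation}
is a linear ODE in the algebra of bounded operators of each of these spaces, and $\tau_t=C_t\Gamma_t$. This gives existence, uniqueness and smooth dependence.

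Put $K_t=S_t^{1/2}\Gamma_t$. Using $\dot S=(S^{1/2})^{\displaystyle\cdot}S^{1/2}+S^{1/2}(S^{1/2})^{\displaystyle\cdot}$ in \eqref{Gamma}, we obtain \eqref{factor}. Since $\Theta$ is skew-symmetric and compact, $K_t$ is a norm continuous path of orthogonal operators with $K_t-I$ compact.
\end{proof}

We write $\tau_c=\tau_1$. Under concatenation and reversal of curves, both $\tau_c$ and $X^c$ are composed and inverted. The {\it holonomy group} is
\begin{equation*}
\Hol_\mu=\{\tau_c;\ c\ \hbox{regular},\ c_0=c_1=\mu\}\subset O(\TT_\mu).
\end{equation*}
The following lemma shows that $\tau_c$ remembers the flow of $c$.

\begin{lemma}\label{separate}
Let $X\neq Y$ be diffeomorphisms with $X_\#\mu=Y_\#\mu$. Then $\|U_XK-U_YK'\|\geq\sqrt2$ for all $K,K'\in\SOK(\TT_\mu)$.
\end{lemma}

\begin{proof}
Take a closed ball $B$ with $X(B)\cap Y(B)=\emptyset$, and an orthonormal sequence $u_n\in\G$ supported in $B$. Put $z_n=S_X^{-1/2}Ku_n$. Let $\chi\in C^\infty(M)$ vanish on $B$, so that $T(\chi^2)u_n=0$. The operator $K-I$ is compact. So is $[T(\chi^2),S_X^{-1/2}]$, by Lemma \ref{toeplitz} and polynomial approximation. Since $u_n\to0$ weakly,
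\begin{equation*}
\|\chi z_n\|_\mu^2=\<T(\chi^2)z_n,z_n\>_\mu\to0 .
\end{equation*}
Thus $U_XKu_n=C_Xz_n$ tends to $0$ in $L^2$ outside any neighbourhood of $X(B)$. The same holds for $U_YK'u_n$ and $Y(B)$. These two unit vectors are therefore asymptotically orthogonal.
\end{proof}

\begin{lemma}\label{loops}
Let $\mu_{s,t}$ be a smooth family with $\mu_{0,0}=\mu$, and let $v,v'$ be its velocities at the origin. Let $\tau_{s,t}$ be the parallel translation around the boundary of $[0,s]\times[0,t]$, starting along the first axis. Then for each $u\in\G$,
\begin{equation*}
\lim_{\eps\to0}\eps^{-2}(\tau_{\eps,\eps}-I)u=-\Omega(v,v')u\quad\hbox{in }\G .
\end{equation*}
If the flows of all these loops equal $\id$, the convergence holds in operator norm.
\end{lemma}

\begin{proof}
Let $u_{s,t}$ be obtained by translating $u$ first in $s$ and then in $t$. Let $\tilde u_{s,t}$ be obtained in the other order. These smooth families agree on both axes, so $u_{s,t}-\tilde u_{s,t}=st\,y_{s,t}$ with $y$ smooth. We have $\bn_tu_{s,t}=0$ and $\bn_s\tilde u_{s,t}=0$ everywhere. By Proposition \ref{curv},
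\begin{equation*}
y_{0,0}=\bn_t\bn_s(u_{s,t}-\tilde u_{s,t})\big|_{s=t=0}=-\Omega(v,v')u .
\end{equation*}
Translating back along the second path gives the first statement. If the flows are trivial, $\tau_{s,t}$ is the final value of a solution of \eqref{Gamma}. It is then smooth in $(s,t)$ for the operator norm and equals $I$ on both axes. The second statement follows.
\end{proof}

\section{Curvature and invariant subspaces of bivectors}\label{sect4}

In this section $\mu$ is fixed. Let $\Lambda^2\TT_\mu$ be the Hilbert space of skew-symmetric Hilbert-Schmidt operators on $\TT_\mu$, and put
\begin{equation*}
u\wedge z=\<z,\cdot\>_\mu\,u-\<u,\cdot\>_\mu\,z .
\end{equation*}
Let $(e_i)$ be the orthonormal basis of $\TT_\mu$ formed by normalized gradients of eigenfunctions of $\Delta_\mu$. Each norm $\|e_i\|_{C^k}$ grows polynomially in $i$. We say that $A=\sum_{i<j}a_{ij}\,e_i\wedge e_j$ is {\it smooth} if $(a_{ij})$ is rapidly decreasing, or equivalently, if $A$ has a smooth kernel. For a continuous linear map $D:\G\to\G$ and a smooth $A$, set
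\begin{equation*}
D\cdot A=\sum_{i<j}a_{ij}\bigl(De_i\wedge e_j+e_i\wedge De_j\bigr).
\end{equation*}
This bivector is again smooth, and $[D,D']\cdot A=D\cdot(D'\cdot A)-D'\cdot(D\cdot A)$. For $D$ skew-symmetric, $D\cdot A=[D,A]$.

\vskip 2mm
Let $\m$ be a closed subspace of $\Lambda^2\TT_\mu$ such that $\tau\m\tau^{-1}\subset\m$ for all $\tau\in\Hol_\mu$. Let $\m_\infty$ be the set of its smooth elements. We study the Lie algebra
\begin{equation*}
\D=\{D:\G\to\G\ \hbox{linear and continuous};\ D\cdot\m_\infty\subset\m_\infty\}.
\end{equation*}
Its elements are not required to be skew-symmetric.

For continuous linear maps on $\G$, write $D_n\rightharpoonup D$ if $D_nu\to Du$ weakly in $\TT_\mu$ for every $u\in\G$. In this case the Banach-Steinhaus theorem gives $\|D_nu\|_\mu\leq C\|u\|_{C^k}$, with $C$ and $k$ independent of $n$. So we can pass to weak limits term by term in series with rapidly decreasing coefficients. Since $\m$ is weakly closed,
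\begin{equation}\label{closed}
D_n\in\D\ \hbox{ and }\ D_n\rightharpoonup D\quad\Longrightarrow\quad D\in\D .
\end{equation}

\begin{lemma}\label{step1}
The algebra $\D$ contains $\Omega(v,v')$ for all $v,v'\in\G$. It contains $D_w$ for every smooth field $w$ with $\div_\mu w=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{loops} to $\mu_{s,t}=(1-s\div_\mu v-t\div_\mu v')\mu$. Put $\tau_n=\tau_{1/n,1/n}$ and $F_n=n^2(\tau_n-I)$. For $A\in\m_\infty$, the bivector
\begin{equation*}
n^2(\tau_nA\tau_n^{-1}-A)=\sum_{i<j}a_{ij}\bigl(F_ne_i\wedge\tau_ne_j+e_i\wedge F_ne_j\bigr)
\end{equation*}
belongs to $\m$ and tends to $-\Omega(v,v')\cdot A$. This proves the first claim.

Now take $v_n,v_n'$ as in Lemma \ref{bracket}, and let $Y=\lim[v_n,v_n']$. These fields are $O(n^{-1/2})$ uniformly, and their covariant derivatives are $O(n^{1/2})$. Hence $R^M(v_n,v_n')\to0$ uniformly. The two expressions for $\N$ in \eqref{ops} give
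\begin{equation*}
\|\N_{v_n}u\|_\mu=O(n^{-1/2})\ \hbox{ for each }u\in\G,\qquad\|\N_{v_n}\|=O(n^{1/2}),
\end{equation*}
and the same for $v_n'$. So $\N_{v_n}^*\N_{v_n'}u$ is bounded in $\TT_\mu$, and its product with any $z\in\G$ is $O(1/n)$. It therefore tends weakly to $0$, and so does $\N_{v_n'}^*\N_{v_n}u$. By \eqref{Omega}, $\Omega(v_n,v_n')\rightharpoonup D_{\Pi^\perp Y}$. We conclude by \eqref{closed}, since the fields $Y$ span all smooth fields.
\end{proof}

Suppose now that $d\geq2$. Let $\mathcal E$ be the bundle of traceless symmetric $2$-tensors. For $u\in\G$ and a smooth section $\alpha$ of $\mathcal E$, put
\begin{equation*}
Lu=\nabla u-\frac1d(\div u)\,\mathrm{Id},\qquad L^*\alpha=-\Pi\div_\mu\alpha\in\G ,
\end{equation*}
where $(\div_\mu\alpha)^j=\rho^{-1}\nabla_i(\rho\,\alpha^{ij})$. Then $L^*$ is adjoint to $L$.

A section $\kappa$ of $\mathcal E$ over an open set $U$ is called {\it admissible} if
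\begin{equation*}
\kappa=\zeta\odot\xi=\frac12(\zeta\otimes\xi+\xi\otimes\zeta),\qquad\xi=\frac{\nabla\theta}{|\nabla\theta|},
\end{equation*}
where $\theta\in C^\infty(M)$ has no critical point in $U$ and $\zeta$ is a smooth field orthogonal to $\xi$. In that case $\<Lu,\kappa\>=\<\nabla_\zeta u,\xi\>$. For $a\in C_c^\infty(U)$, define the symmetric operator
\begin{equation*}
Q_{a,\kappa}u=L^*\bigl(a\<Lu,\kappa\>\,\kappa\bigr).
\end{equation*}

\begin{lemma}\label{step2}
If $d\geq2$, all the operators $Q_{a,\kappa}$ belong to $\D$.
\end{lemma}

\begin{proof}
Every $a\in C_c^\infty(U)$ is a difference of two squares of such functions. So we may assume that $a=b^2$ with $b\in C_c^\infty(U)$. Apply Lemma \ref{oscill} of the Appendix to the field $b\zeta$. It provides fields $w_n$ with $\div_\mu w_n=0$ such that
\begin{equation*}
D_{w_n}\rightharpoonup0,\qquad D_{w_n}^2\rightharpoonup-\frac12Q_{a,\kappa}.
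\end{equation*}
For $A\in\m_\infty$, Lemma \ref{step1} shows that $\m$ contains
\begin{equation*}
D_{w_n}\cdot(D_{w_n}\cdot A)=\sum_{i<j}a_{ij}\bigl(D_{w_n}^2e_i\wedge e_j+2D_{w_n}e_i\wedge D_{w_n}e_j+e_i\wedge D_{w_n}^2e_j\bigr).
\end{equation*}
The middle terms tend weakly to $0$ in $\Lambda^2\TT_\mu$, as one sees by testing on the basis $e_k\wedge e_l$. Hence the weak limit is $-\frac12Q_{a,\kappa}\cdot A$, and it lies in $\m$.
\end{proof}

For a nonempty open set $U$, put $E_U=\{L^*\alpha;\ \alpha\in C_c^\infty(U;\mathcal E)\}$. This space is infinite dimensional. Indeed, $\div_\mu L^*\alpha=-\div_\mu\div_\mu\alpha$ is given by a differential operator whose principal symbol vanishes at no point of $M$, so it produces infinitely many nonzero functions with disjoint supports. For subspaces $E,F$ of $\G$, we write $E\wedge F\subset\D$ if $u\wedge z\in\D$ for all $u\in E$ and $z\in F$.

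\begin{lemma}\label{step3}
If $d\geq2$, every $x\in M$ has a neighbourhood $U$ such that $E_U\wedge E_V\subset\D$ for some nonempty open set $V$.
\end{lemma}

\begin{proof}
The operator $LL^*$ is pseudo-differential of order $2$. Its principal symbol is
\begin{equation*}
|\eta|^{-2}(\eta\otimes\eta)_0\otimes(\eta\otimes\eta)_0,
\end{equation*}
where the index $0$ denotes the traceless part. One of its entries is $\eta_1^2\eta_2^2/|\eta|^2$, which is not a polynomial. Let $\mathsf k$ be the kernel of $LL^*$ with respect to $\mu$. By Remark \ref{nonlocal}, there is $y\neq x$ such that $\mathsf k(x,y)$ is a nonzero bilinear form on $\mathcal E_x\times\mathcal E_y$.

Let $\mathcal C_x\subset\mathcal E_x$ be the set of values at $x$ of admissible sections. It spans $\mathcal E_x$. It is the image of the polynomial map $(\zeta,\xi)\mapsto(|\xi|^2\zeta-\<\zeta,\xi\>\xi)\odot\xi$ on $T_xM\times T_xM$. A product of two nonzero polynomials is nonzero. Hence no nonzero bilinear form vanishes at all the pairs $(\kappa,\kappa')\in\mathcal C_x\times\mathcal C_y$ for which $\mathsf k(\kappa,\kappa')\neq0$. In other words, the corresponding tensors $\kappa\otimes\kappa'$ span $\mathcal E_x\otimes\mathcal E_y$. We can therefore choose disjoint neighbourhoods $U$ of $x$ and $V$ of $y$, and admissible sections $\kappa_j$ on $U$ and $\kappa_j'$ on $V$, such that the sections
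\begin{equation*}
\Xi_j(x',y')=\mathsf k(x',y')\bigl(\kappa_j(x'),\kappa_j'(y')\bigr)\ \kappa_j(x')\otimes\kappa_j'(y')
\end{equation*}
form a frame of $\mathcal E\boxtimes\mathcal E$ over $U\times V$.

For a smooth section $\Xi$ of this bundle with compact support in $U\times V$, define the smoothing operator $W_\Xi$ on $\TT_\mu$ by
\begin{equation*}
\<W_\Xi u,z\>_\mu=\iint\bigl\<\Xi(x',y'),\,Lz(x')\otimes Lu(y')-Lu(x')\otimes Lz(y')\bigr\>\,\mu(dx')\mu(dy').
\end{equation*}
It depends continuously on $\Xi$. Directly from the definitions, for $a\in C_c^\infty(U)$ and $a'\in C_c^\infty(V)$,
\begin{equation*}
[Q_{a,\kappa_j},Q_{a',\kappa_j'}]=W_{(a\otimes a')\,\Xi_j}.
\end{equation*}
This operator belongs to $\D$ by Lemma \ref{step2}. Every $h\in C_c^\infty(U\times V)$ is a limit in this space of finite sums of products $a\otimes a'$. So $W_{h\Xi_j}\in\D$ by \eqref{closed}. As the $\Xi_j$ form a frame, $W_\Xi\in\D$ for every $\Xi$. Finally, $W_{\alpha\otimes\beta}=L^*\alpha\wedge L^*\beta$.
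\end{proof}

\begin{proposition}\label{step4}
In every dimension $d\geq1$, we have $\G\wedge\G\subset\D$.
\end{proposition}

\begin{proof}
Let first $d=1$, so that $R^M=0$. By \eqref{circle} and \eqref{ops}, $\N_{\nabla\phi}u=-\<\Pi(\phi''\mathbf n),u\>_\mu\mathbf n$. Then \eqref{Omega} and Lemma \ref{step1} give
\begin{equation*}
\Pi(\phi''\mathbf n)\wedge\Pi(\psi''\mathbf n)\in\D,\qquad\phi,\psi\in C^\infty(M).
\end{equation*}
Any $u\in\G$ can be written $u=(\lambda+\phi'')\mathbf n$ with $\lambda$ constant, and then $u=\Pi(\phi''\mathbf n)$. This settles the case $d=1$.

\vskip 1mm
Let $d\geq2$. Call a subspace $E\subset\G$ {\it full} if $E\wedge E\subset\D$. If $z$ is a unit vector orthogonal to $u$ and $u'$, then $[u\wedge z,u'\wedge z]=-u\wedge u'$. This has two consequences.

\vskip 1mm
(a) If $E\wedge F\subset\D$ and $\dim F=\infty$, then $E$ is full.

(b) If $E,E'$ are full and $\dim(E\cap E')=\infty$, then $E+E'$ is full. Indeed, apply (a) with $F=E\cap E'$.

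\vskip 1mm
By Lemma \ref{step3} and (a), $M$ is covered by finitely many open sets $U$ with $E_U$ full. We have $E_{U\cap U'}\subset E_U\cap E_{U'}$, and $M$ is connected. So (b) and a partition of unity show that $E=E_M$ is full.

The operator $f\mapsto\div_\mu\div_\mu L\nabla f$ is self-adjoint and elliptic, with symbol $(1-1/d)|\eta|^4$. Hence $\mathcal Z=\{u\in\G;\ Lu=0\}$ is finite dimensional. By the Fredholm alternative, $\G$ is the orthogonal sum of $E$ and $\mathcal Z$. It remains to reach $\mathcal Z$, which is nonzero on round spheres, for instance.

Let $\div_\mu w=0$. The space $F_w=\{z\in E;\ D_wz\in E\}$ has finite codimension in $E$. For $u\in E$ and $z\in F_w$,
\begin{equation*}
D_wu\wedge z=[D_w,u\wedge z]-u\wedge D_wz\in\D .
\end{equation*}
By (a), $E+D_wE$ is full. By (b), $E'=E+\sum_wD_wE$ is full.

Suppose that $E'\neq\G$. Then some nonzero $u\in\mathcal Z$ is orthogonal to $E'$. Since $D_w$ is skew-symmetric, $D_wu\in\mathcal Z$ for all $w$. Write $\nabla u=\lambda\,\mathrm{Id}$ with $\lambda\in C^\infty(M)$. Then $D_wu=\Pi(\lambda w)$, so the functions
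\begin{equation*}
\div_\mu D_wu=\<w,\nabla\lambda\>
\end{equation*}
lie in a finite dimensional space. Since $d\geq2$, there are divergence free fields supported in any ball and having any given value at its centre: take $w=\div_\mu\omega$ with $\omega$ an antisymmetric $2$-tensor. If $\nabla\lambda$ were not zero, we would obtain infinitely many nonzero functions $\<w,\nabla\lambda\>$ with disjoint supports. So $\lambda$ is constant, and $\int\div u\,dx=0$ gives $\lambda=0$. The potential of $u$ is then harmonic, so $u=0$. This contradiction shows that $E'=\G$.
\end{proof}

We arrive at the key result of this section.

\begin{theorem}\label{bivectors}
Let $\m$ be a closed subspace of $\Lambda^2\TT_\mu$ which is invariant under conjugation by $\Hol_\mu$. If $\m$ contains a nonzero smooth element, then $\m=\Lambda^2\TT_\mu$.
\end{theorem}

\begin{proof}
Let $\m_0$ be the closure of $\m_\infty$. By Proposition \ref{step4} and continuity, $[u\wedge z,\m_0]\subset\m_0$ for all $u,z\in\TT_\mu$. So $\m_0$ is invariant under conjugation by the plane rotations $\exp(u\wedge z)$. In infinite dimension, any orthogonal operator agrees on a given finite dimensional subspace with a product of plane rotations. Hence $\m_0$ is invariant under $O(\TT_\mu)$.

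Take $A\in\m_0$ with some $a_{ij}\neq0$. Let $r_i$ be the conjugation by the reflection which reverses $e_i$. Then $(1-r_i)(1-r_j)A=4a_{ij}\,e_i\wedge e_j$ lies in $\m_0$. Permuting the basis, we find that $\m_0$ contains every $e_k\wedge e_l$.
\end{proof}

\section{The holonomy group of $\P_{2,\infty}(M)$}\label{sect5}

To apply Theorem \ref{bivectors}, we need loops which bring every particle back to its place and yet rotate the tangent space. They are obtained by moving mass in two disjoint regions.

\begin{lemma}\label{nonzero}
If $\phi,\psi\in C^\infty(M)$ have disjoint supports, then
\begin{equation*}
A_{\phi,\psi}:=-\Omega(\nabla\phi,\nabla\psi)=[T(\nabla^2\phi),T(\nabla^2\psi)]
\end{equation*}
is a smooth bivector. It is nonzero for some such pair $\phi,\psi$.
\end{lemma}

\begin{proof}
The first two terms of \eqref{Omega} vanish. Since $\nabla^2\phi\,\nabla^2\psi=0$,
\begin{equation*}
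\N_{\nabla\phi}^*\N_{\nabla\psi}=\Pi\,\nabla^2\phi\,\Pi^\perp\,\nabla^2\psi=-T(\nabla^2\phi)T(\nabla^2\psi).
\end{equation*}
This gives the formula. The operator $\nabla^2\phi\,\Pi\,\nabla^2\psi$ has a smooth kernel, so $A_{\phi,\psi}$ is smooth.

Next we make the following observation. If $z\in\G$ satisfies $T(\nabla^2\phi)z=0$ for all $\phi\in C_c^\infty(U)$, then $z=0$ on $U$. Indeed, the differential operator $\phi\mapsto\div_\mu(\nabla^2\phi\,z)$ then vanishes on $U$, and its principal symbol is a nonzero multiple of $|\eta|^2\<\eta,z\>$.

Suppose that all the $A_{\phi,\psi}$ vanish. Let $U,V$ be open sets with disjoint closures, $\phi\in C_c^\infty(U)$ and $\psi\in C_c^\infty(V)$. Given $u\in\G$, choose $\tilde u\in\G$ equal to $u$ on $V$ and to $0$ on $U$. Then
\begin{equation*}
T(\nabla^2\phi)T(\nabla^2\psi)u=T(\nabla^2\phi)T(\nabla^2\psi)\tilde u=T(\nabla^2\psi)T(\nabla^2\phi)\tilde u=0 .
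\end{equation*}
By the observation, $T(\nabla^2\psi)u=0$ on $U$ for every $u\in\G$. By symmetry of $T(\nabla^2\psi)$, we get $T(\nabla^2\psi)\Pi Y=0$ for every smooth field $Y$ supported in $U$. By the observation again, $\Pi Y=0$ on $V$. Thus the kernel of $\Pi$ vanishes off the diagonal. This contradicts \eqref{circle} if $d=1$, and Remark \ref{nonlocal} if $d\geq2$.
\end{proof}

\begin{proposition}\label{kernel}
The norm closure $G$ of $\{\tau_c;\ c_0=c_1=\mu,\ X^c=\id\}$ is $\SOK(\TT_\mu)$.
\end{proposition}

\begin{proof}
The set $G$ is a group. It is contained in the closed group $\SOK(\TT_\mu)$ by Proposition \ref{structure}. It is normalized by $\Hol_\mu$, because a conjugate of a loop with trivial flow has trivial flow. Put
\begin{equation*}
\m=\{A\in\Lambda^2\TT_\mu;\ e^{tA}\in G\ \hbox{ for all }t\in\R\}.
\end{equation*}
By the Lie product formula, $\m$ is a vector space. It is closed and invariant under conjugation by $\Hol_\mu$.

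Let $\phi,\psi$ have disjoint supports. The flows $Y_s$ of $\nabla\phi$ and $Y_t'$ of $\nabla\psi$ commute. So the family $\mu_{s,t}=(Y_s\circ Y_t')_\#\mu$ has velocities $\nabla\phi$ and $\nabla\psi$, and the flow around every rectangle is $\id$. By Lemma \ref{loops},
\begin{equation*}
\tau_{\eps,\eps}=I+\eps^2A_{\phi,\psi}+o(\eps^2)
\end{equation*}
in operator norm. Taking $\eps=\sqrt{t/n}$ and the $n$-th power, we get $e^{tA_{\phi,\psi}}\in G$ for $t\geq0$, and then for all $t$. Thus $A_{\phi,\psi}\in\m$.

By Lemma \ref{nonzero} and Theorem \ref{bivectors}, $\m=\Lambda^2\TT_\mu$. By norm approximation, $G$ contains the exponential of every compact skew-symmetric operator. These exponentials fill a neighbourhood of $I$ in the connected group $\SOK(\TT_\mu)$, so they generate it.
\end{proof}

We can now state the main result of the paper. The isometries $U_X$ are those of \eqref{polar}.

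\begin{theorem}\label{main}
Let $M$ be a closed connected Riemannian manifold of dimension $d\geq1$, and let $\mu,\nu\in\P_{2,\infty}(M)$.

\vskip 1mm
{\rm(i)} For each $X\in\Diff_0(M)$ with $X_\#\mu=\nu$, the parallel translations along regular curves from $\mu$ to $\nu$ with flow $X$ form a norm dense subset of $U_X\,\SOK(\TT_\mu)$.

\vskip 1mm
{\rm(ii)} The norm closure of the holonomy group is
\begin{equation*}
\overline{\Hol_\mu}^{\,\|\cdot\|}=\bigsqcup_{X\in\Diff_0(M,\mu)}U_X\,\SOK(\TT_\mu).
\end{equation*}
These sets are its connected components. The map $U_XK\mapsto X$ is a homomorphism onto $\Diff_0(M,\mu)$, with kernel $\SOK(\TT_\mu)$.

\vskip 1mm
{\rm(iii)} Every isometry of $\TT_\mu$ onto $\TT_\nu$ is a strong limit of parallel translations along regular curves. In particular, $\Hol_\mu$ is strongly dense in $O(\TT_\mu)$.
\end{theorem}

\begin{proof}
(i) The inclusion is Proposition \ref{structure}. By Proposition \ref{ballantine}, some regular curve $c$ starting from $\mu$ has flow $X$, so that $\tau_c=U_XK$ with $K\in\SOK(\TT_\mu)$. Running first through a loop with trivial flow does not change the flow. It multiplies $\tau_c$ on the right by an element of $\SOK(\TT_\mu)$, which ranges over a dense subset by Proposition \ref{kernel}.

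(ii) The sets $U_X\SOK(\TT_\mu)$ are closed and connected. Their mutual distances are at least $\sqrt2$ by Lemma \ref{separate}. Together with (i), this describes the closure and its components. The map $U_XK\mapsto X$ is locally constant and sends $\tau_c$ to $X^c$. It is thus multiplicative on $\Hol_\mu$, hence on its closure.

(iii) Let $c_t=(1-t)\mu+t\nu$. By Proposition \ref{kernel}, all elements of $\tau_c\,\SOK(\TT_\mu)$ are norm limits of parallel translations. The group $\SOK(\TT_\mu)$ contains the plane rotations, so it is strongly dense in $O(\TT_\mu)$.
\end{proof}

A family of subspaces or of operators indexed by $\P_{2,\infty}(M)$ is said to be parallel if it is preserved by all the $\tau_c$.

\begin{corollary}\label{cor-irr}
A parallel family of closed subspaces of the spaces $\TT_\mu$ is either zero or the whole tangent bundle. A parallel family of bounded operators is a constant multiple of the identity. In particular, $\P_{2,\infty}(M)$ has no parallel complex structure, no nonzero parallel bounded $2$-form and no nonzero parallel compact operator.
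\end{corollary}

\begin{proof}
A bounded operator which commutes with $\Hol_\mu$ commutes with $O(\TT_\mu)$, by Theorem \ref{main}(iii). It is therefore scalar. Apply this to orthogonal projections for the first statement.
\end{proof}

\begin{remark}\rm
In finite dimension, the Eells-Elworthy-Malliavin construction gives a diffusion on the base because the rolled covariance depends only on the current point. A Wiener process in $\TT_\mu$ has a covariance $Q$ of trace class. By Corollary \ref{cor-irr}, the rolled covariance $\tau_cQ\tau_c^{-1}$ is a function of the endpoint of $c$ only when $Q=0$.
\end{remark}

\section{Stochastic parallel translations}\label{sect6}

Let $(\phi_k)_{k\geq0}$ be smooth functions on $M$ such that $\sum_k\|\phi_k\|_{C^r}^2<\infty$ for every $r$. Let $B_t^0=t$, and let $(B^k)_{k\geq1}$ be independent Brownian motions. By \cite{Kunita}, the Stratonovich SDE
\begin{equation}\label{flow}
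dX_t=\sum_{k\geq0}\nabla\phi_k(X_t)\circ dB_t^k,\qquad X_0=\id,
\end{equation}
defines a continuous process in $\Diff_0(M)$. Fix $\mu\in\P_{2,\infty}(M)$ and put $\mu_t=(X_t)_\#\mu$. Following \cite{DFL}, a continuous $\G$-valued semimartingale $u_t$ is parallel along $\mu_t$ if
\begin{equation}\label{spar}
\circ\,du_t=-\sum_{k\geq0}\Pi_{\mu_t}\bigl(\nabla_{\nabla\phi_k}u_t\bigr)\circ dB_t^k .
\end{equation}

We first put \eqref{flow} and the stochastic version of \eqref{factor} in a single Banach space. Embed $M$ isometrically in some $\R^q$. Extend vector fields on $M$ to compactly supported fields on $\R^q$ by a fixed linear operator, bounded for each $C^r$ norm. Take an integer $r\geq m+1$, with $m$ as in Lemma \ref{toeplitz}, and let $\mathcal O\subset H^r(M;\R^q)$ be the open set of immersions. The map $X\mapsto\sigma_X=(dX^*dX)^{-1}$ is smooth from $\mathcal O$ to $H^{r-1}$. Denote by $\partial_\phi\sigma_X$ its derivative in the direction $\nabla\phi\circ X$. On $\mathcal O\times(I+\Sp)$, define
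\begin{equation*}
\mathbf V_\phi(X,K)=\bigl(\nabla\phi\circ X,\ \Theta(\sigma_X,\partial_\phi\sigma_X)K\bigr).
\end{equation*}
Composition on the left with a smooth map is smooth on $H^r$. Together with Lemma \ref{toeplitz}, this shows that $\mathbf V_\phi$ is a smooth vector field, linear in $\phi$. Its derivatives of order at most two are locally bounded by $C\|\phi\|_{C^{r+4}}$.

The separable space $\mathbb B=H^r\times\Sp$ is $2$-uniformly smooth, since $p\geq2$ \cite{BCL}. Hence It\^o integrals of adapted $\mathbb B$-valued processes are defined, and they satisfy (see \cite{NVW})
\begin{equation}\label{BDG}
\E\sup_{s\leq t}\Bigl\|\sum_{k\geq1}\int_0^sF_k\,dB^k\Bigr\|^2\leq C\,\E\int_0^t\sum_{k\geq1}\|F_k\|^2\,ds .
\end{equation}
Consider the equation
\begin{equation}\label{Z}
dZ_t=\sum_{k\geq0}\mathbf V_{\phi_k}(Z_t)\circ dB_t^k,\qquad Z_t=(X_t,K_t).
\end{equation}
Its It\^o form has locally Lipschitz coefficients, so Picard iteration gives a unique maximal solution. If $X_0\in\Diff_0(M)$, the first component is the flow of \eqref{flow} composed with $X_0$, and the second solves a linear equation. There is thus no explosion, and $Z$ is a continuous Markov process. Unless otherwise stated, $Z_0=(\id,I)$.

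\vskip 2mm
For finitely many Brownian motions, existence and uniqueness in the next theorem are due to \cite{DFL} on the circle and to \cite{Martin} in general. The new point is the factorization.

\begin{theorem}\label{th-sde}
For each $u_0\in\G$, Equation \eqref{spar} has a unique solution $u_t=\tau_tu_0$, and
\begin{equation*}
\tau_t=U_{X_t}K_t,
\end{equation*}
where $(X_t,K_t)$ solves \eqref{Z}. Almost surely, $K_t\in\SOK(\TT_\mu)$ for all $t$, and $K_t-I$ is continuous in $\Sp$. The pair $(\mu_t,\tau_t)$ determines $X_t$.
\end{theorem}

\begin{proof}
Write $u_t=C_{X_t}z_t$ and $S_t=S_{X_t}$. The computation leading to \eqref{lagr} uses only the chain rule. By the It\^o-Wentzell formula in Stratonovich form \cite{Kunita}, Equation \eqref{spar} is therefore equivalent to
\begin{equation}\label{sz}
\circ\,dz_t=-\frac12\sum_{k\geq0}S_t^{-1}T(\partial_{\phi_k}\sigma_{X_t})z_t\circ dB_t^k .
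\end{equation}
In each Hilbert space $\TT_\mu\cap H^j$, the It\^o form of \eqref{sz} is a linear equation whose coefficients are bounded operators. Their norms are square summable in $k$, locally uniformly in time. So there is a unique solution, and it stays in $\G$.

By It\^o's formula, applied as in the proof of \eqref{factor}, the process $S_t^{-1/2}K_tu_0$ solves \eqref{sz} in $\TT_\mu$. This gives $\tau_t=U_{X_t}K_t$. Since $\Theta$ is skew-symmetric, $\circ\,d\|K_tu\|_\mu^2=0$ for each $u$. An isometry of the form $I+$compact has index zero, so it is orthogonal. By continuity, $K_t\in\SOK(\TT_\mu)$. The last statement is Lemma \ref{separate}.
\end{proof}

We say that the noise is {\it non-degenerate} if the fields $\nabla\phi_k$, $k\geq1$, span a dense subspace of $\G$. An example is given by the eigenfunctions of the Laplacian, multiplied by nonzero rapidly decreasing coefficients. We obtain a support theorem of Stroock-Varadhan type \cite{SV}.

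\begin{theorem}\label{th-support}
Suppose that the noise is non-degenerate. Then for every $t>0$, the law of $(X_t,K_t)$ gives positive mass to every nonempty open subset of $\Diff_0(M)\times\SOK(\TT_\mu)$, for the product of the $C^\infty$ topology and the operator norm topology.
\end{theorem}

\begin{proof}
Fix $X^*\in\Diff_0(M)$, $K^*\in\SOK(\TT_\mu)$ and $\beta>0$. Since $r$ may be taken arbitrarily large, it suffices to show that $\mathbf P(Z_t\in O)>0$ for the open set
\begin{equation*}
O=\{(X,K);\ \|X-X^*\|_{H^r}<\beta,\ \|K-K^*\|<\beta\}.
\end{equation*}
Almost surely, $Z_t$ belongs both to $\Diff_0(M)\times\SOK(\TT_\mu)$ and to the support of its own law in $\mathcal O\times(I+\Sp)$. Choose a point $z_0=(X^0,K^0)$ with these two properties.

\vskip 1mm
{\it Step 1.} There is a piecewise smooth family of functions $(\psi_s)_{s\in[0,1]}$ such that the solution of
\begin{equation}\label{control}
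\dot Z_s=\mathbf V_{\psi_s}(Z_s),\qquad Z_0=z_0,
\end{equation}
ends in $O$. Indeed, by Proposition \ref{ballantine} we can first go from $z_0$ to some point $(\id,K^1)$, and $K^1\in\SOK(\TT_\mu)$. By Theorem \ref{main}(i), there is a regular curve from $\mu$ with flow $X^*$ whose factor $K$ in \eqref{factor} is as close as we like to $K^*(K^1)^{-1}$. Following its velocity leads from $(\id,K^1)$ to $(X^*,KK^1)\in O$.

The endpoint of \eqref{control} is continuous in $\psi\in L^1([0,1];C^{r+4})$. By non-degeneracy, we may therefore assume that $\psi$ is piecewise constant, with values in the span of finitely many $\phi_k$, $k\geq1$.

\vskip 1mm
{\it Step 2.} Let $Z^{\eps,z}$ start from $z$ and solve
\begin{equation*}
dZ_s=\bigl(\mathbf V_{\psi_s}+\eps\mathbf V_{\phi_0}\bigr)(Z_s)\,ds+\sqrt\eps\sum_{k\geq1}\mathbf V_{\phi_k}(Z_s)\circ dB_s^k .
\end{equation*}
By Brownian scaling and Girsanov's theorem, the law of $Z_1^{\eps,z}$ is equivalent to the transition probability $P_\eps(z,\cdot)$ of \eqref{Z}. Stop $Z^{\eps,z}$ when it leaves a small tube around the compact trajectory of \eqref{control}. In this tube the fields $\mathbf V_{\psi_s}$ are uniformly Lipschitz. The other terms are a drift of size $O(\eps)$ and, by \eqref{BDG}, a martingale of size $O(\sqrt\eps)$. By Gronwall's lemma, $Z^{\eps,z}$ converges to the solution of \eqref{control}, uniformly on $[0,1]$ and in probability, as $(\eps,z)\to(0,z_0)$. Hence there are an open neighbourhood $O_0$ of $z_0$ and $\eps_0>0$ such that $P_\eps(z,O)>0$ for all $\eps<\eps_0$ and all $z=(X,K)\in O_0$ with $X\in\Diff_0(M)$.

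\vskip 1mm
{\it Step 3.} We have $\mathbf P(Z_t\in O_0)>0$. By continuity of the paths, $\mathbf P(Z_{t-\eps}\in O_0)>0$ for some $\eps<\min(\eps_0,t)$. The Markov property gives
\begin{equation*}
\mathbf P(Z_t\in O)\geq\E\bigl[\mathbf 1_{O_0}(Z_{t-\eps})\,P_\eps(Z_{t-\eps},O)\bigr]>0 .\qedhere
\end{equation*}
\end{proof}

Thus the lifted diffusion can approach every measure and every frame at any positive time.

\begin{corollary}\label{cor-frames}
Suppose that the noise is non-degenerate. Let $\nu\in\P_{2,\infty}(M)$, and let $u_1,\dots,u_n\in\TT_\mu$ and $z_1,\dots,z_n\in\TT_\nu$ be orthonormal families. Then for all $t>0$, $\beta>0$ and $j\geq0$,
\begin{equation*}
\mathbf P\Bigl(\Bigl\|\frac{d\mu_t}{dx}-\frac{d\nu}{dx}\Bigr\|_{C^j}<\beta,\quad\max_{i\leq n}\|\tau_tu_i-z_i\|_{L^2(dx)}<\beta\Bigr)>0 .
\end{equation*}
\end{corollary}

\begin{proof}
Let $X^*$ be the flow of a regular curve from $\mu$ to $\nu$. Choose a product $K^*$ of plane rotations with $K^*u_i=U_{X^*}^{-1}z_i$ for all $i$. The density of $X_\#\mu$ in $C^j$ and the fields $U_XKu_i$ in $L^2(dx)$ depend continuously on $(X,K)$. Apply Theorem \ref{th-support} to a neighbourhood of $(X^*,K^*)$.
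\end{proof}

\section{Appendix}\label{sect7}

We first prove the oscillation lemma used in Section \ref{sect4}.

\begin{lemma}\label{oscill}
Let $\theta\in C^\infty(M)$ and $\xi=\nabla\theta/|\nabla\theta|$. Let $\zeta$ be a smooth field orthogonal to $\xi$, with compact support $\Sigma\subset\{\nabla\theta\neq0\}$. Put $\ell u=\<\nabla_\zeta u,\xi\>$. There are smooth fields $w_n$ with $\div_\mu w_n=0$ such that, for all $u,z\in\G$, the sequence $D_{w_n}u$ tends weakly to $0$, the sequence $D_{w_n}^2u$ is bounded in $\TT_\mu$, and
\begin{equation*}
\lim_{n\to\infty}\<D_{w_n}^2u,z\>_\mu=-\frac12\int_M\ell u\ \ell z\ d\mu .
\end{equation*}
\end{lemma}

\begin{proof}
For a smooth field $Y\perp\nabla\theta$ supported in $\Sigma$, let $\omega_Y=|\nabla\theta|^{-2}(\nabla\theta\otimes Y-Y\otimes\nabla\theta)$ and
\begin{equation*}
w_n[Y]=-\frac1n\div_\mu\bigl(\cos(n\theta)\,\omega_Y\bigr)=\sin(n\theta)\,Y-\frac1n\cos(n\theta)\div_\mu\omega_Y .
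\end{equation*}
Since $\omega_Y$ is antisymmetric, $\div_\mu w_n[Y]=0$. We take $w_n=w_n[\zeta]$.

A smooth field $Z$ supported in $\Sigma$ can be written $Z=b\nabla\theta+Y$ with $Y\perp\nabla\theta$. Then
\begin{equation*}
\sin(n\theta)Z=-\nabla\Bigl(\frac bn\cos n\theta\Bigr)+w_n[Y]+\frac1n\cos(n\theta)\bigl(\nabla b+\div_\mu\omega_Y\bigr).
\end{equation*}
The projection $\Pi$ fixes the first term on the right and kills the second. It is bounded on $L^2$ and on $H^1$. Applying this to $Z=\nabla_\zeta u$, we get
\begin{equation}\label{wkb}
D_{w_n}u=\sin(n\theta)\,(\ell u)\,\xi+r_n,\qquad\|r_n\|_{L^2}=O(1/n),\quad\|r_n\|_{H^1}=O(1).
\end{equation}
Both $w_n$ and $\<w_n,\nabla(n\theta)\>=-\cos(n\theta)\<\div_\mu\omega_\zeta,\nabla\theta\>$ are uniformly bounded. So \eqref{wkb} shows that $\nabla_{w_n}D_{w_n}u$ is bounded in $L^2$, and hence so is $D_{w_n}^2u$.

By the Riemann-Lebesgue lemma, $\sin(n\theta)\to0$ and $\sin^2(n\theta)\to1/2$ weakly on $\Sigma$. The two limits follow from \eqref{wkb} and from $\<D_{w_n}^2u,z\>_\mu=-\<D_{w_n}u,D_{w_n}z\>_\mu$.
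\end{proof}

Abdelgalil and Georgiou \cite{AbG3} proved that every element of $\Diff_0(M)$ is a finite composition of diffeomorphic optimal transport maps. The following proposition is a form of their theorem, and we claim no novelty for it. It is not needed for Proposition \ref{kernel}, Theorem \ref{main}(iii) or Corollary \ref{cor-irr}.

\begin{proposition}\label{ballantine}
Every $X\in\Diff_0(M)$ is the flow at time $1$ of a piecewise smooth family of gradient fields.
\end{proposition}

\begin{proof}
The diffeomorphisms with this property form a subgroup $\mathcal R$ of $\Diff_0(M)$. It is enough to show that $\mathcal R$ contains a neighbourhood of $\id$.

For $\phi$ small in $C^2$, the map $\mathcal T_\phi(x)=\exp_x\nabla\phi(x)$ belongs to $\mathcal R$. Indeed, by the first variation formula, the velocity of $t\mapsto\mathcal T_{t\phi}$ is the gradient of $(\phi+\frac t2|\nabla\phi|^2)\circ\mathcal T_{t\phi}^{-1}$. For $\Psi\in\mathcal R$, put $\gamma_\Psi=(d\Psi\,d\Psi^*)\circ\Psi^{-1}$, so that $\gamma_\Psi\nabla f=\Psi_*\nabla(f\circ\Psi)$. Given $\Psi_1,\dots,\Psi_l\in\mathcal R$, consider
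\begin{equation*}
\mathcal A_0(f_1,\dots,f_l)=\sum_{i=1}^l\gamma_{\Psi_i}\nabla f_i .
\end{equation*}
We claim that the $\Psi_i$ can be chosen so that $\mathcal A_0\mathcal A_0^*$ is elliptic and invertible, the adjoint being taken in $L^2(dx)$.

Ellipticity means that the vectors $\gamma_{\Psi_i}(x)\eta$ span $T_xM$ for all $x$ and all $\eta\neq0$. If $\nabla\chi(x)=0$ and $\nabla^2\chi(x)=b$, then $\gamma_{\mathcal T_\chi}(x)=(I+b)^2$. As $b$ ranges over the small symmetric matrices, the vectors $(I+b)^2\eta$ span $T_xM$. By compactness of the unit sphere bundle, finitely many $\Psi_i$ give ellipticity.

The kernel of $\mathcal A_0^*$ is then finite dimensional and consists of smooth fields. Suppose that a field $Y$ is orthogonal to $\Psi_*\nabla f$ for all $\Psi\in\mathcal R$ and all $f$. Differentiating along $\Psi=\mathcal T_{s\chi}$ at $s=0$, we find that $Y$ is orthogonal to all the brackets $[\nabla\chi,\nabla f]$. So $Y=0$ by Lemma \ref{bracket}. Therefore, as long as the kernel is nonzero, its dimension can be lowered by adding one more $\Psi_i$. This proves the claim.

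For $\phi=(\phi_1,\dots,\phi_l)$ near $0$ in $C^\infty(M)^l$, set
\begin{equation*}
F_i=\Psi_i\circ\mathcal T_{\phi_i}\circ\Psi_i^{-1},\qquad F(\phi)=F_1\circ\dots\circ F_l\in\mathcal R .
\end{equation*}
Then $F(0)=\id$. The map $F$ is smooth and tame in the sense of \cite{Hamilton}, because differential operators, composition and inversion are (see Part II, Section 2 there). Put $\Phi_i=F_1\circ\dots\circ F_{i-1}\circ\Psi_i\circ\mathcal T_{\phi_i}$. By the chain rule,
\begin{equation*}
\bigl(dF(\phi)f\bigr)\circ F(\phi)^{-1}=\mathcal A_\phi\bigl(f_1\circ\Phi_1^{-1},\dots,f_l\circ\Phi_l^{-1}\bigr),\qquad\mathcal A_\phi h=\sum_{i=1}^l\gamma_i(\phi)\nabla h_i .
\end{equation*}
Here the $\gamma_i(\phi)$ are fields of endomorphisms, smooth and tame in $\phi$, with $\gamma_i(0)=\gamma_{\Psi_i}$. For $\phi$ near $0$, the operator $\mathcal A_\phi\mathcal A_\phi^*$ is still elliptic and invertible. Its inverse is a smooth tame family by \cite[Part II, Section 3.3]{Hamilton}. Thus $\mathcal A_\phi^*(\mathcal A_\phi\mathcal A_\phi^*)^{-1}$ provides a smooth tame family of right inverses of $dF(\phi)$.

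The Nash-Moser theorem \cite[Part III, Theorem 1.1.3]{Hamilton} states that a smooth tame map whose derivative has such a family of right inverses is locally surjective. Hence the image of $F$ contains a neighbourhood of $\id$.
\end{proof}

\end{document}
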